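\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\gstr}{$G_{2}$-structure}
\newcommand{\gmfd}{$G_{2}$-manifold}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hred}{H^{3}_{(2)}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\hook}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
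\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Deformations of complete $G_{2}$-manifolds with arbitrary ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of torsion-free \gstr s on a complete
non-compact $7$-manifold is smooth, without assuming that the ends have any
particular shape or finite topology. The structure at infinity may vary in any
smooth family of asymptotic models, and the period map to reduced
$L^{2}$-cohomology is a local diffeomorphism. The one geometric hypothesis is a
curvature bound on the scale at which balls have unit volume. It follows from
bounded geometry and from quadratic curvature decay, and we show that it cannot
be omitted. Under the same hypothesis every closed and coclosed $3$-form in
$L^{4}$ is tangent to a family of complete torsion-free \gstr s.
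\end{abstract}

\maketitle

\section{Introduction}

A metric on a $7$-manifold has holonomy in $G_{2}$ exactly when it comes from a
torsion-free \gstr, that is, from a non-degenerate $3$-form which is closed and
coclosed for the metric it determines. On a compact manifold these structures
have a smooth moduli space, and the cohomology class of the $3$-form is a local
coordinate (Joyce \cite[Theorem 10.4.4]{joyce}).

On non-compact manifolds the corresponding result has been established one
asymptotic geometry at a time. Nordstr\"om \cite[Theorem 3.2]{nordstrom} proved
it for exponentially asymptotically cylindrical (EAC) structures, allowing the
Calabi--Yau structure of the cross-section to vary. Karigiannis and Lotay
\cite{kl} treated asymptotically conical (AC) ends with a fixed cone and a
generic rate in $(-4,0)$. Foscolo, Haskins and Nordstr\"om \cite{fhn} treated
asymptotically locally conical (ALC) ends with a fixed model and a rate in
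$(-3,-1)$. Each proof rests on a Fredholm theory in weighted spaces adapted to
the end. Yan and Zhu \cite{yz} have shown that convergence to a smooth cylinder
with integrable cross-section is automatically exponential. This widens the
scope of Nordstr\"om's theorem, but keeps the cylinder.

In this paper we remove the asymptotic geometry from the hypotheses. Let $r(x)$
be the radius of the ball about $x$ of volume $1$. We assume only that
$r^{2}|\Rm|$ is bounded. The main result, theorem \ref{mainthm}, says that for
any smooth family $\cP$ of asymptotic models, the torsion-free \gstr s that are
$L^{2}$-asymptotic to a member of $\cP$ have a smooth moduli space $\cM$, and
that the period map
\[ \pi : \cM \to \cP \times \hred(M) \]
is a local diffeomorphism. Here $\hred(M)$ is the reduced $L^{2}$-cohomology.
It may be infinite-dimensional, the injectivity radius may tend to zero, and
the operators involved need not have closed range. If $M$ is EAC and $\cP$
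consists of cylinders, we obtain Nordstr\"om's manifold, immersion and
dimension formula.

For a fixed model the moduli space is Hausdorff, and the size of its charts
depends only on the bound for $r^{2}|\Rm|$ (theorem \ref{fibrethm}). A suitable
choice of $\cP$ shows that $L^{4}$ harmonic $3$-forms are unobstructed (theorem
\ref{l4thm}). One would like to have the main theorem for all complete
\gmfd s, but theorem \ref{counterthm} shows that this is false.

The scheme of the proof is that of Hitchin \cite{hitchin} and Nordstr\"om
\cite{nordstrom}. From the latter we take the description of the slice by the
Dirac operator, and the use of the type of the torsion to discard the redundant
part of the equation. Two new steps replace the Fredholm theory. The first is a
formula for the inverse of the linearised operator in terms of $L^{2}$
projections, together with an estimate with a universal constant for the
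redundant part. The second is a version of Moser's argument \cite{moser} for
vector fields of which only the derivative is controlled. The idea that
$L^{2}$ estimates can stand in for a spectral gap has precedents in Joyce's
perturbation theorem \cite[Theorem 11.6.1]{joyce} and in the work of Liu, Rao
and Yang \cite{lry} on complex structures.

We do not classify the asymptotic models, which is a problem about the end
alone. Nor do we recover the results of \cite{kl,fhn} at their slowest rates,
since $L^{4}$ corresponds to rates below $-\frac74$ in the AC case and below
$-\frac32$ in the ALC case.

Section \ref{backsec} sets up the function spaces, and section \ref{statesec}
contains the precise statements. The linear theory is in section
\ref{hodgesec}. The moduli space is constructed in section \ref{defsec}, and
the counterexample in section \ref{countersec}.

\section{Background material}
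\label{backsec}

Throughout, $M$ is a connected, oriented, non-compact $7$-manifold. A norm
$\norm{\cdot}$ without a subscript is the $L^{2}$-norm. We identify vector
fields with $1$-forms when the metric is clear.

\subsection{$G_{2}$-structures}

We follow the conventions of Bryant \cite{bryant}. A \gstr{} $\varphi$
determines a metric $g_{\varphi}$ and a $4$-form
$\Theta(\varphi) = *_{\varphi}\varphi$. It is \emph{torsion-free} if
$d\varphi = 0$ and $d\Theta(\varphi) = 0$. In that case $\varphi$ is parallel
and $g_{\varphi}$ is Ricci-flat. There are orthogonal splittings
$\Lambda^{2} = \Lambda^{2}_{7} \oplus \Lambda^{2}_{14}$ and
$\Lambda^{3} = \Lambda^{3}_{1} \oplus \Lambda^{3}_{7} \oplus \Lambda^{3}_{27}$,
with projections $\pi_{d}$. The summands $\Lambda^{2}_{7}$, $\Lambda^{3}_{1}$,
$\Lambda^{3}_{7}$ consist of the forms $V \hook \varphi$, $u\varphi$,
$*(\alpha \wedge \varphi)$. Their squared norms are $3|V|^{2}$, $7u^{2}$,
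$4|\alpha|^{2}$. By \cite[Proposition 10.3.5]{joyce},
\begin{equation}
\label{jeq}
D\Theta_{\varphi} = *J, \qquad J = \tfrac43\pi_{1} + \pi_{7} - \pi_{27} .
\end{equation}
If $\varphi$ is closed then $d\Theta(\varphi)$ has type $14$
\cite[Proposition 1]{bryant}, which means that
\begin{equation}
\label{bianchieq}
d\Theta(\varphi) \wedge (V \hook \varphi) = 0 \quad \text{for all } V .
\end{equation}

Suppose that $\varphi$ is torsion-free. The operator
$\curl\alpha = *(d\alpha \wedge *\varphi)$ on $1$-forms is formally
self-adjoint, and $\cL_{V}\varphi = d(V \hook \varphi)$ satisfies
\cite[Proposition 3]{bryant}
\begin{equation}
\label{lieeq}
\pi_{1}\cL_{V}\varphi = -\tfrac37 (d^{*}V)\varphi, \qquad
\pi_{7}\cL_{V}\varphi = -\tfrac12 {*}(\curl V \wedge \varphi) .
\end{equation}
The Dirac operator acts on $\Omega^{0} \oplus \Omega^{1}$ by
$\eth(f,\alpha) = (d^{*}\alpha, df + \curl\alpha)$. It is formally
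self-adjoint and $\eth^{2} = \nabla^{*}\nabla$; see
\cite[\S 6.3]{nordstrom} or \cite[\S 2.2]{kl}.

\subsection{The volume radius}

Let $g$ be a complete Ricci-flat metric on $M$. If $d(x,y) = 2s$ then
$B(y,s) \subset B(x,3s) \setminus B(x,s)$ and $B(x,s) \subset B(y,3s)$. So the
Bishop--Gromov inequality gives
\begin{equation}
\label{growtheq}
\vol B(x,3s) \geq (1 + 3^{-7}) \vol B(x,s) .
\end{equation}
In particular $M$ has infinite volume.

\begin{defn}
The \emph{volume radius} $r(x)$ is defined by $\vol B(x,r(x)) = 1$. We put
\[ \kappa(g) = \sup_{M} r^{2}|\Rm| . \]
\end{defn}

The function $r$ is $1$-Lipschitz, and Bishop's inequality bounds it below by a
universal positive constant. By \eqref{growtheq}, uniformly equivalent
Ricci-flat metrics have comparable volume radii, with a constant that depends
only on the constant of equivalence. Shi's local estimates \cite{shi}, applied
on $B(x,r(x)/2)$ to the static Ricci flow, give
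\begin{equation}
\label{shieq}
r^{2+j}|\nabla^{j}\Rm| \leq C(j,\kappa(g)) .
\end{equation}
Fix $o \in M$, and let $\eta_{R}$ be the function of $d(o,\cdot)$ that falls
linearly from $1$ to $0$ between $R$ and $2R$. Then $r|d\eta_{R}| \leq 3$ for
$R \geq r(o)$.

\begin{ex}
\label{kappaex}
Each of the following conditions implies $\kappa(g) < \infty$.
\begin{enumerate}
\item The curvature is bounded and the volume of unit balls is bounded below.
Indeed $r$ is then bounded, by \eqref{growtheq}. This covers EAC, AC and ALC
metrics, and all metrics with bounded curvature and maximal volume growth.
\item $|\Rm| = O(\ell^{-12/7})$, where $\ell = d(o,\cdot)$. Indeed for large
$\ell$ we have $\vol B(x,2\ell) \geq \vol B(o,\ell) \geq c\ell$ by \cite{yau},
so Bishop--Gromov gives $r = O(\ell^{6/7})$. This covers all metrics with
quadratic curvature decay, collapsed or not.
\end{enumerate}
\end{ex}

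\subsection{Function spaces}
\label{spacesub}

For a tensor field $s$ let
\[ [s]_{j} = \norm{r^{j}\nabla^{j}s}, \qquad
\norm{s}_{k} = \sum_{j \leq k}[s]_{j}, \qquad
|s|_{k} = \sum_{j \leq k}\sup r^{j}|\nabla^{j}s| . \]
Let $\cS_{k}$ and $\cB_{k}$ be the Banach spaces with norms $\norm{\cdot}_{k}$
and $|\cdot|_{k}$, and let $\cS = \bigcap \cS_{k}$ and $\cB = \bigcap \cB_{k}$
be the associated Fr\'echet spaces. In case (1) of example \ref{kappaex} these
consist of the tensors whose derivatives are all square-integrable, respectively
all bounded. A map into $\cS$ or $\cB$ is smooth if it is smooth into each
$\cS_{k}$ or $\cB_{k}$.

\begin{lem}
\label{soblem}
There is a universal constant $C$ such that
$|s|(x) \leq C\sum_{j \leq 4}\norm{r^{j}\nabla^{j}s}_{L^{2}(B(x,r(x)/4))}$.
Hence $|s|_{k} \leq C_{k}\norm{s}_{k+4}$, and elements of $\cS$ tend to zero
at infinity.
\end{lem}

\begin{proof}
Volume doubling and Buser's Poincar\'e inequality \cite{buser} imply the
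following local Sobolev inequality \cite[\S 5]{hk}. For a ball $B$ of radius
$\rho$, and with $\lambda$ and $C$ universal,
\[ \norm{f}_{L^{q^{*}}(B)} \leq C\big(\norm{f}_{L^{q}(\lambda B)} +
\rho\norm{df}_{L^{q}(\lambda B)}\big) . \]
Here the measures are normalised to have total mass $1$, and $q^{*}$ is
$7q/(7-q)$ for $q < 7$ and $\infty$ for $q > 7$. Apply this to the functions
$|\nabla^{j}s|$, using Kato's inequality, with
$q = 2, \frac{14}{5}, \frac{14}{3}, 14$ in turn. The radii needed are fixed
fractions of $r(x)$, so the balls have volume comparable to $1$.
\end{proof}

By the lemma, the products $\cB_{k} \times \cS_{k} \to \cS_{k}$ and
$\cS_{k} \times \cS_{k} \to \cS_{k}$ are bounded for $k \geq 8$. Call a \gstr{}
$a$ \emph{bounded} if $a \in \cB$ and $g_{a}$ is uniformly equivalent to $g$.
Suppose that $a$ and $a + b$ are bounded \gstr s with $b \in \cS$. Outside a
compact set $\Theta(a+b) - \Theta(a) = \int_{0}^{1}D\Theta_{a+tb}(b)\,dt$, so
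the chain rule shows that
\begin{equation}
\label{nemeq}
\cB_{k} \times \cS_{k} \to \cS_{k}, \;\:
(a,b) \mapsto \Theta(a+b) - \Theta(a)
\end{equation}
is defined and smooth near such a pair, for $k \geq 8$.

\begin{lem}
\label{changelem}
Let $\kappa(g) < \infty$ and let $\varphi'$ be a bounded torsion-free \gstr.
Then $\kappa(g_{\varphi'}) < \infty$, and $g_{\varphi'}$ defines the same spaces
$\cS_{k}$, $\cB_{k}$ as $g$. If $g = g_{\varphi}$ for a torsion-free $\varphi$,
and $|\varphi' - \varphi|_{10}$ is less than a universal constant, then the two
norms $\norm{\cdot}_{10}$ agree up to a universal factor, and
$\kappa(g_{\varphi'}) \leq C(1 + \kappa(g))$.
\end{lem}

\begin{proof}
The volume radii are comparable. If $\Gamma$ is the difference of the two
connections then $r^{j+1}|\nabla^{j}\Gamma|$ is bounded for every $j$. In the
second case it is universally bounded for $j \leq 9$. All the claims follow.
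\end{proof}

\section{Statement of results}
\label{statesec}

Fix a complete Ricci-flat metric $g_{0}$ on $M$ with $\kappa(g_{0}) < \infty$,
and use it to define $\cS$ and $\cB$. By lemma \ref{changelem} it may be
replaced by the metric of any of the torsion-free structures below.

\begin{defn}
An \emph{asymptotic model} is a pair $(\varphi_{*},\psi_{*})$, consisting of a
closed bounded \gstr{} and a closed $4$-form, with
$\Theta(\varphi_{*}) - \psi_{*} \in \cS$. A \emph{family of models} is a
collection of models $(\varphi_{p},\psi_{p})$, indexed by a Banach manifold
$\cP$, such that $p \mapsto \varphi_{p} \in \cB$ and
$p \mapsto \Theta(\varphi_{p}) - \psi_{p} \in \cS$ are smooth.
\end{defn}

Nothing is lost by asking for $\psi_{*}$. If a closed bounded \gstr{}
$\varphi_{*}$ differs from a torsion-free $\varphi$ by an element of $\cS$,
then $\psi_{*} = \Theta(\varphi)$ has the required property.

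Given a family of models, let $\cX_{p}$ be the set of torsion-free \gstr s
$\varphi$ with $\varphi - \varphi_{p} \in \cS$. They are bounded, and hence
complete. Let $\cX = \{(p,\varphi) : \varphi \in \cX_{p}\}$, topologised by the
inclusion $(p,\varphi) \mapsto (p, \varphi - \varphi_{p})$ into
$\cP \times \cS$.

Next we specify the diffeomorphisms that count as asymptotically trivial. Fix a
closed ball $K \subset M$. For a metric $g$ let $\fD(g)$ be the completion of
the compactly supported vector fields in the norm
$(\int_{M}|\nabla V|^{2} + \int_{K}|V|^{2})^{1/2}$. By the inequalities of Kato
and Poincar\'e, this norm controls the $L^{2}$-norm on every compact set. So
$\fD(g)$ is a space of vector fields, and does not depend on $K$.

\begin{defn}
A smooth path $\varphi_{s}$, $s \in [0,1]$, in $\cX_{p}$ is \emph{trivial} if
$\Phi_{s}^{*}\varphi_{s} = \varphi_{0}$ for an isotopy $\Phi_{s}$ of the
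following kind. It starts at the identity and is the flow of smooth vector
fields $-V_{s}$, where $V_{s} \in \fD(g_{\varphi_{s}})$ depends continuously on
$s$ in $C^{\infty}_{loc}$. The \emph{moduli space} $\cM$ is the quotient of
$\cX$ by the equivalence relation generated by identifying the ends of trivial
paths.
\end{defn}

Thus equivalent structures differ by a diffeomorphism isotopic to the identity,
and every compactly supported isotopy gives an equivalence.

The reduced $L^{2}$-cohomology $\hred(M)$ is the space of closed $L^{2}$
$3$-forms modulo the $L^{2}$-closure of $d\Omega^{2}_{cpt}(M)$. It is the same
topological vector space for all metrics uniformly equivalent to $g_{0}$. Each
of these gives it a \emph{Hodge norm}, the least $L^{2}$-norm of a
representative.

\begin{thm}
\label{mainthm}
For any family of models, the period map
\[ \pi : \cM \to \cP \times \hred(M), \;\:
(p,\varphi) \mapsto (p, [\varphi - \varphi_{p}]) \]
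is well defined and is a local homeomorphism. Hence $\cM$ has a unique smooth
structure for which $\pi$ is a local diffeomorphism. The quotient map
$\cX \to \cM$ has a smooth local section through every point.
\end{thm}

In particular the boundary map $\cM \to \cP$ is a submersion, and the models
that are realised by a torsion-free structure form an open subset of $\cP$. The
Hausdorff property is not part of the assertion. We prove it for the fibres
$\cM_{p}$ of the boundary map.

\begin{thm}
\label{fibrethm}
Each $\cM_{p}$ is a Hausdorff manifold modelled on $\hred(M)$. For every
$\Lambda$ there is a $\delta > 0$, depending on nothing else, with the following
property. If $\varphi \in \cX_{p}$ and $\kappa(g_{\varphi}) \leq \Lambda$, then
$\pi$ maps a neighbourhood of $\varphi$ in $\cM_{p}$ diffeomorphically onto the
ball of radius $\delta$ about $\pi(\varphi)$, in the Hodge norm of
$g_{\varphi}$.
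\end{thm}

Any complete torsion-free $\varphi$ with $\kappa(g_{\varphi}) < \infty$ is its
own model, so the theorem applies to it with no further data. The freedom to
vary the model also gives deformations that decay more slowly.

\begin{thm}
\label{l4thm}
Let $\varphi$ be a complete torsion-free \gstr{} on $M$ with
$\kappa(g_{\varphi}) < \infty$, and let $\cH_{4}$ be the Banach space of closed
and coclosed $3$-forms in $L^{4}$. On a ball about $0$ in $\cH_{4}$ there is a
smooth map $\chi \mapsto w(\chi) \in \cS$ such that
$\varphi + \chi + w(\chi)$ is a complete torsion-free \gstr. The form $w(\chi)$
is exact, and $\norm{w(\chi)}_{10} \leq C\norm{\chi}_{L^{4}}^{2}$.
\end{thm}

The last result shows that some control of the curvature is needed.

\begin{thm}
\label{counterthm}
There are a complete \gmfd{} $(M,\varphi)$ and classes $c_{n} \to 0$ in
$\hred(M)$ with the following property. If $\varphi'$ is a smooth closed
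$3$-form with $\varphi' - \varphi \in L^{2}$ and
$[\varphi' - \varphi] = c_{n}$, then $\sup|\varphi' - \varphi| \geq 1$. So the
period map is not open at $\varphi$ for any topology at least as fine as that
of uniform convergence.
\end{thm}

This example has unbounded curvature. We do not know whether theorem
\ref{mainthm} has an analogue for all complete \gmfd s of bounded curvature,
with no condition on volumes.

\section{Hodge theory}
\label{hodgesec}

In this section $\varphi$ is a complete torsion-free \gstr, $g = g_{\varphi}$,
$\psi = \Theta(\varphi)$ and $\kappa(g) < \infty$. The constants $C_{k}$ depend
only on $k$ and on an upper bound for $\kappa(g)$.

\subsection{Analysis of $d + d^{*}$}

In each degree there is the orthogonal Hodge--Kodaira decomposition
\[ L^{2} = \cH \oplus \cE \oplus \cE^{*} . \]
Here $\cE$ and $\cE^{*}$ are the closures of $d\Omega_{cpt}$ and
$d^{*}\Omega_{cpt}$, and $\cH$ consists of the closed and coclosed forms. The
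closed forms make up $\cH \oplus \cE$, so in degree $3$ we have
$\cH \cong \hred(M)$. A smooth element of $\cE$ is exact by Poincar\'e duality,
since it pairs to zero with closed compactly supported forms. Write $P_{\cE}$
for the projection to $\cE$, and $D = d + d^{*}$.

\begin{lem}
\label{ellipticlem}
Let $k \geq 1$, and let $e$ be an $L^{2}$ form with
$r^{j+1}\nabla^{j}De \in L^{2}$ for $0 \leq j < k$. Then $e \in \cS_{k}$ and
\[ [e]_{k} \leq \norm{r^{k}\nabla^{k-1}De} + C_{k}\norm{e}_{k-1} . \]
\end{lem}

\begin{proof}
By induction $e \in \cS_{k-1}$, and by elliptic regularity $e$ has $k$
derivatives in $L^{2}_{loc}$. Twist $D$ by $(T^{*}M)^{\otimes(k-1)}$. For a
compactly supported section $U$ the Weitzenb\"ock formula gives
$\norm{\nabla U} \leq \norm{DU} + C_{k}\norm{r^{-1}U}$. By \eqref{shieq},
\[ r^{k}|D\nabla^{k-1}e - \nabla^{k-1}De| \leq
C_{k}\sum_{j \leq k-2}r^{j}|\nabla^{j}e| . \]
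Take $U = \eta_{R}r^{k}\nabla^{k-1}e$, use
$|d(\eta_{R}r^{k})| \leq C_{k}r^{k-1}$, and let $R \to \infty$.
\end{proof}

The same argument works with cut-off functions supported in $B(x,r(x)/2)$.
Together with lemma \ref{soblem} it shows that
\begin{equation}
\label{localeq}
D\chi = 0 \quad \Rightarrow \quad
r^{j}|\nabla^{j}\chi|(x) \leq C_{j}\norm{\chi}_{L^{2}(B(x,r(x)/2))} .
\end{equation}

\begin{cor}
\label{projcor}
If $\chi \in \cH$ then $\norm{\chi}_{k} \leq C_{k}\norm{\chi}$. The projection
$P_{\cE}$ is bounded on $\cS_{k}$, and
\[ [P_{\cE}f]_{k} \leq \sqrt{7}\,[f]_{k} + C_{k}\norm{f}_{k-1} . \]
\end{cor}

\begin{proof}
We have $DP_{\cE}f = d^{*}f$ and
$|\nabla^{k-1}d^{*}f| \leq \sqrt{7}\,|\nabla^{k}f|$. Both claims follow from the
lemma by induction on $k$.
\end{proof}

It will matter that the leading constant does not depend on $k$.

\subsection{Closed $3$-forms and the Dirac operator}

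For a $3$-form $\beta = u\varphi + *(\alpha \wedge \varphi) + \pi_{27}\beta$
define the spinor $s(\beta) = (7u, 4\alpha)$. Since $\Theta$ commutes with
diffeomorphisms, \eqref{jeq} gives
\begin{equation}
\label{jlieeq}
J\cL_{V}\varphi = *\cL_{V}\psi = *d(V \hook \psi) .
\end{equation}

\begin{lem}
\label{diraclem}
If $\beta \in L^{2}_{loc}$ is closed and $\pi_{7}d^{*}\beta \in L^{2}_{loc}$,
then $|\eth s(\beta)| = \sqrt{3}\,|\pi_{7}d^{*}\beta|$. If $\beta$ and
$\pi_{7}d^{*}\beta$ are in $L^{2}$, then
\[ \norm{\nabla(\pi_{1} + \pi_{7})\beta} \leq
\tfrac{\sqrt3}{2}\norm{\pi_{7}d^{*}\beta} . \]
\end{lem}

\begin{proof}
Let $f$ and $V$ have compact support. A closed form is orthogonal to the
coexact form $*(df \wedge \varphi)$, so $d^{*}\alpha = 0$. It is also
orthogonal to $J\cL_{V}\varphi$, by \eqref{jlieeq}. As
$1 + J = \frac73\pi_{1} + 2\pi_{7}$, formula \eqref{lieeq} gives
\[ \int \langle d^{*}\beta, V \hook \varphi \rangle
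= \int \langle \beta, (1+J)\cL_{V}\varphi \rangle
= -\int \langle 7du + 4\curl\alpha, V \rangle . \]
This proves the first claim. For the second, write $s = s(\beta)$. We have
$\norm{\nabla(\eta_{R}s)} = \norm{\eth(\eta_{R}s)}$, so
$\norm{\nabla s} \leq \norm{\eth s}$ in the limit. Finally
$|\nabla(\pi_{1} + \pi_{7})\beta|^{2} = 7|du|^{2} + 4|\nabla\alpha|^{2}
\leq \frac14|\nabla s|^{2}$.
\end{proof}

Let $G \subseteq \cE$ be the $L^{2}$-closure of the forms $\cL_{V}\varphi$ with
$V$ compactly supported. Let $W$ be the orthogonal complement of $G$ in $\cE$,
and $P : L^{2} \to W$ the orthogonal projection. By \eqref{jlieeq},
\begin{equation}
\label{jgeq}
JG \subseteq \cE^{*} .
\end{equation}

\begin{prop}
\label{linearprop}
\hfill
\begin{enumerate}
\item The elements of $W$ have type $27$, and $P = -P_{\cE}JP_{\cE}$.
\item $P$ is bounded on $\cS_{k}$, with
$[Pf]_{k} \leq 10[f]_{k} + C_{k}\norm{f}_{k-1}$. The space of closed $3$-forms
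in $\cS$ is the topological direct sum
$\cH \oplus (G \cap \cS) \oplus (W \cap \cS)$.
\item If $\beta \in \cE$ and $d^{*}J\beta = 0$, then $\beta \in G$.
\item If $\gamma \in G \cap \cS_{1}$, then
$\norm{d^{*}\gamma} \leq 6\norm{\pi_{7}d^{*}\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $w \in W$ then $w$ is closed and $\pi_{7}d^{*}w = 0$. By lemma
\ref{diraclem}, $(\pi_{1} + \pi_{7})w$ is parallel. It is square-integrable and
the volume is infinite, so it vanishes. Thus $Jw = -w$, and \eqref{jgeq} gives
$P_{\cE}J(\gamma + w) = -w$ for $\gamma \in G$. This proves (1) and (3).

Part (2) follows from (1) and corollary \ref{projcor}, because $J$ is parallel
and has norm $\frac43$.

For (4), note that $d^{*}J\gamma = 0$ by \eqref{jgeq}. Hence
\[ \norm{d^{*}\gamma} = \norm{d^{*}(1+J)\gamma} \leq
\tfrac{7\sqrt7}{3}\norm{\nabla(\pi_{1} + \pi_{7})\gamma} \leq
\tfrac{7\sqrt{21}}{6}\norm{\pi_{7}d^{*}\gamma} . \qedhere \]
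\end{proof}

\section{Deformation theory of complete $G_{2}$-manifolds}
\label{defsec}

\subsection{Proof outline}

Fix $(p_{0},\varphi) \in \cX$, and use $g = g_{\varphi}$ for all norms and
decompositions. We first reduce the condition of being torsion-free to an
equation with values in $W$. We solve it by a contraction, which describes $\cX$
near $(p_{0},\varphi)$ as a graph over an open subset of
$\cP \times \cH \times (G \cap \cS)$. We then show that motion in the last
factor is induced by isotopies. This leaves $\cP \times \cH$ as a chart for
$\cM$.

\subsection{The equation}

The next statement is modelled on \cite[Proposition 6.15]{nordstrom}.
Proposition \ref{linearprop}(4) takes the place of the Fredholm estimate used
there.

\begin{prop}
\label{zeroprop}
Let $\varphi'$ be a closed \gstr{} of class $C^{2}$ with
$\sup|\varphi' - \varphi| \leq \frac{1}{10}$. Let $\psi'$ be a closed $4$-form
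such that $\xi = *(\Theta(\varphi') - \psi')$ lies in $\cS_{1}$. Then
$\varphi'$ is torsion-free if and only if $P\xi = 0$.
\end{prop}

\begin{proof}
Put $\tau = d^{*}\xi = \pm{*}d\Theta(\varphi')$. This is in $L^{2}$, because $r$
is bounded below. If $\tau = 0$ then $\xi$ is orthogonal to $\cE$, so
$P\xi = 0$.

Conversely, suppose that $P\xi = 0$. Then $\gamma = P_{\cE}\xi$ lies in
$G \cap \cS_{1}$ and $d^{*}\gamma = \tau$. So
$\norm{\tau} \leq 6\norm{\pi_{7}\tau}$. On the other hand, \eqref{bianchieq}
for $\varphi'$ says that $\langle \tau, V \hook \varphi' \rangle = 0$ for all
$V$. Therefore
\[ |\langle \tau, V \hook \varphi \rangle| =
|\langle \tau, V \hook (\varphi - \varphi') \rangle| \leq
\tfrac{1}{10}|\tau||V| . \]
Hence $|\pi_{7}\tau| \leq \frac{1}{10}|\tau|$ pointwise, and $\tau = 0$.
\end{proof}

\subsection{The pre-moduli space}

Translate the models so that they pass through $\varphi$, by setting
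\[ \tilde\varphi_{p} = \varphi + \varphi_{p} - \varphi_{p_{0}}, \qquad
\tilde\psi_{p} = \psi + \psi_{p} - \psi_{p_{0}} . \]
These are closed forms, and differ from $\varphi_{p}$ and $\psi_{p}$ by fixed
elements of $\cS$. A closed form in $\varphi_{p} + \cS$ can be written uniquely
as
\begin{equation}
\label{coordeq}
\varphi' = \tilde\varphi_{p} + z + w, \qquad z = \chi + \gamma,
\end{equation}
with $\chi \in \cH$, $\gamma \in G \cap \cS$ and $w \in W \cap \cS$. Define
\[ N(p,z,w) = *(\Theta(\tilde\varphi_{p} + z + w) - \tilde\psi_{p}) - Jw . \]
By \eqref{nemeq} and the definition of a family, $N$ is smooth into $\cS_{k}$
when $z$ and $w$ carry the $\cS_{k}$-norm, for each $k \geq 10$. Also
$N(p_{0},0,0) = 0$. Since $PJw = -w$, proposition \ref{zeroprop} shows that
$\varphi'$, if uniformly close to $\varphi$, is torsion-free exactly when
\begin{equation}
\label{fixeq}
w = PN(p,z,w) .
\end{equation}

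\begin{prop}
\label{existprop}
There are $\epsilon, \delta > 0$, depending only on a bound for $\kappa(g)$, and
an open neighbourhood $U_{\cP}$ of $p_{0}$ with the following property. For each
$(p,\chi,\gamma)$ in
\[ U = U_{\cP} \times \{\chi \in \cH : \norm{\chi} < \delta\} \times
\{\gamma \in G \cap \cS : \norm{\gamma}_{10} < \delta\} \]
there is exactly one $w \in W \cap \cS_{10}$ with
$\norm{w}_{10} \leq \epsilon$ that makes \eqref{coordeq} torsion-free. It
satisfies
\begin{equation}
\label{wboundeq}
\norm{w}_{10} \leq 2\norm{PN(p,z,0)}_{10} \leq \epsilon/2 .
\end{equation}
\end{prop}

\begin{proof}
The derivative of $N$ in $w$ is multiplication by the endomorphism
$A = *D\Theta_{\varphi'} - J$. This is a smooth pointwise function of
$\varphi' - \varphi$ that vanishes at $0$. Suppose that
$|\tilde\varphi_{p} - \varphi|_{10}$, $\norm{z}_{10}$ and $\norm{w}_{10}$ are
at most $\epsilon$. By subsection \ref{spacesub}, $\sup|A|$ and the norm of $A$
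as an operator on $\cS_{10}$ are both $O(\epsilon)$, with universal constants.
Choose $\epsilon$ so small that $\varphi'$ is a bounded \gstr{} with
$\sup|\varphi' - \varphi| \leq \frac{1}{10}$, that
\begin{equation}
\label{asmalleq}
\sup|A| \leq \tfrac{1}{20} ,
\end{equation}
and that $PA$ has norm at most $\frac12$ on $\cS_{10}$.

The $\cS_{10}$-norm of $N(p,z,0) - N(p,0,0)$ is at most $C\norm{z}_{10}$, and
$N(p,0,0) \to 0$ as $p \to p_{0}$. So we can choose $\delta$ and $U_{\cP}$ such
that on $U$ the conditions on $p$ and $z$ hold and
$\norm{PN(p,z,0)}_{10} \leq \epsilon/4$. Then $w \mapsto PN(p,z,w)$ is a
$\frac12$-contraction of the closed $\epsilon$-ball in $W \cap \cS_{10}$, and
the result follows.
\end{proof}

\subsection{Regularity}

\begin{prop}
\label{regprop}
The solution $w$ lies in $\cS$, and $w : U \to \cS$ is smooth.
\end{prop}

\begin{proof}
Fix $(p,z)$ and $k \geq 11$, and let $w \in W \cap \cS$ be any form with
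$\norm{w}_{10} \leq \epsilon$. Write $N(p,z,w) - N(p,z,0)$ as the integral of
its derivative along the segment from $0$ to $w$, and apply $\nabla^{k}$. The
terms containing $\nabla^{k}w$ add up to $A\nabla^{k}w$. Every other term is a
product of total order $k$. Its factors are a bounded coefficient, derivatives
of $\tilde\varphi_{p} + z \in \cB$, and at least one $\nabla^{j}w$ with
$0 \leq j < k$. Estimate a factor $\nabla^{j}w$ of highest order in $L^{2}$. The
remaining derivatives of $w$ have order at most $k/2$. Since
$k/2 + 4 \leq k - 1$, lemma \ref{soblem} bounds them uniformly by
$\norm{w}_{k-1}$. With \eqref{asmalleq} and proposition \ref{linearprop}(2) we
get
\[ [PN(p,z,w)]_{k} \leq \tfrac12[w]_{k} + C(k,p,z,\norm{w}_{k-1}) , \]
where the last term stays bounded when $\norm{w}_{k-1}$ does. By induction on
$k$, the iterates $w_{0} = 0$, $w_{n+1} = PN(p,z,w_{n})$ are bounded in every
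$\cS_{k}$. So their limit is in $\cS$.

At this solution $A \in \cB$. Hence for $v \in W \cap \cS_{k}$ we have
$\norm{PAv} \leq \frac12\norm{v}$, and
$[PAv]_{j} \leq \frac12[v]_{j} + C\norm{v}_{j-1}$ for $1 \leq j \leq k$. If
$\lambda > 0$ is small then $PA$ has norm at most $\frac34$ for the equivalent
norm $\sum_{j \leq k}\lambda^{j}[v]_{j}$. Thus $1 - PA$ is invertible on
$W \cap \cS_{k}$. Near the given point, the implicit function theorem in
$\cS_{k}$ provides a solution of \eqref{fixeq} that depends smoothly on $(p,z)$.
It agrees with $w$, by \eqref{wboundeq} and uniqueness.
\end{proof}

Let $\cU \subseteq \cX$ be the set of $(p,\varphi')$ whose coordinates
\eqref{coordeq} satisfy $(p,\chi,\gamma) \in U$ and $\norm{w}_{10} < \epsilon$.
It is open, and we have shown that it is the graph of a smooth map on $U$. We
call $\cU$ the \emph{chart at $(p_{0},\varphi)$}. The \emph{pre-moduli space} is
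its subset $\gamma = 0$, parametrised by
\begin{equation}
\label{sectioneq}
\sigma(p,\chi) = \tilde\varphi_{p} + \chi + w(p,\chi,0) .
\end{equation}

\subsection{Isotopies}

\begin{prop}
\label{moserprop}
A smooth path $\varphi_{s}$ in $\cX_{p}$ is trivial if and only if the class
$[\varphi_{s} - \varphi_{p}] \in \hred(M)$ is constant.
\end{prop}

Write $g_{s}$, $G_{s}$, $\fD_{s}$ for the objects defined by $\varphi_{s}$. For
compactly supported $V$, Ricci-flatness and integration by parts give
$\norm{\cL_{V}g_{s}}^{2} = 2\norm{\nabla V}^{2} + 2\norm{d^{*}V}^{2}$. Now
$\cL_{V}g_{s}$ is a pointwise linear function of $\cL_{V}\varphi_{s}$, which is
in turn a pointwise linear function of $\nabla V$. Therefore
\begin{equation}
\label{korneq}
C^{-1}\norm{\nabla V} \leq \norm{\cL_{V}\varphi_{s}} \leq C\norm{\nabla V}
\quad \text{for } V \in \fD_{s} .
\end{equation}
So $V \mapsto \cL_{V}\varphi_{s}$ maps $\fD_{s}$ onto a dense subspace of
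$G_{s}$. Its kernel $\fP_{s}$ consists of the parallel fields in $\fD_{s}$.

The difficulty is that elements of $\fD_{s}$ can be unbounded, so that $\fD_{s}$
may change with $s$. The next two lemmas deal with this.

\begin{lem}
\label{compactlem}
Let $s_{n} \to s$, and let $V_{n} \in \fD_{s_{n}}$ have bounded norms. Then a
subsequence converges in $L^{2}_{loc}$ to an element of $\fD_{s}$.
\end{lem}

\begin{proof}
By approximation we may assume that each $V_{n}$ is smooth with compact support.
By Rellich's theorem a subsequence converges, in $L^{2}_{loc}$ and almost
everywhere, to some $V$. Let $\Gamma_{n}$ be the difference between the
connections of $g_{s_{n}}$ and $g_{s}$. Since
$\varphi_{s_{n}} - \varphi_{s} \to 0$ in $\cS$, we have
$\norm{\Gamma_{n}} \to 0$. Choose $R_{n} \to \infty$ with
$R_{n}\norm{\Gamma_{n}}$ bounded, and put
$V_{n}' = \min(1, R_{n}/|V_{n}|)V_{n}$, with the length taken in $g_{s_{n}}$.
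The truncation does not increase the size of the $g_{s_{n}}$-covariant
derivative. Hence
\[ \norm{\nabla^{g_{s}}V_{n}'} \leq
C\norm{\nabla^{g_{s_{n}}}V_{n}} + CR_{n}\norm{\Gamma_{n}} . \]
So the compactly supported Lipschitz fields $V_{n}'$ are bounded in the Hilbert
space $\fD_{s}$. They converge to $V$ almost everywhere, so $V$ is a weak limit
point in $\fD_{s}$.
\end{proof}

\begin{lem}
\label{parallellem}
If $X \in \fP_{s}$, there are $X_{t} \in \fP_{t}$ with $X_{t} \to X$ in
$L^{2}_{loc}$ as $t \to s$.
\end{lem}

\begin{proof}
We may assume that $|X| = 1$. Take compactly supported $Y_{n} \to X$ in
$\fD_{s}$, and let $f_{n} = \min(|Y_{n}|,1)$. Then $f_{n} \to 1$ in
$L^{2}_{loc}$ and $\norm{df_{n}} \to 0$, for any of the metrics $g_{t}$.

Let $\alpha$ be the $1$-form $g_{s}$-dual to $X$, and define $\zeta_{t}$ by
$*_{t}\zeta_{t} = *_{t}\alpha - *_{s}\alpha$. Then $\zeta_{t} \in \cS$, and
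$\zeta_{t} \to 0$ as $t \to s$. Let $e_{t}$ be the $g_{t}$-orthogonal
projection of $\zeta_{t}$ to $\cE$. It tends to $0$ in $L^{2}$, and it is
bounded by corollary \ref{projcor} and lemma \ref{soblem}. As
$d{*_{s}}\alpha = 0$, the bounded form $\alpha_{t} = \alpha - e_{t}$ is closed
and $g_{t}$-coclosed. Bochner's formula for $g_{t}$ gives
\[ \norm{f_{n}\nabla\alpha_{t}} \leq 2\sup|\alpha_{t}| \, \norm{df_{n}}
\to 0 . \]
So the field $X_{t}$ that is $g_{t}$-dual to $\alpha_{t}$ is parallel. It lies
in $\fD_{t}$, being the limit of $f_{n}X_{t}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{moserprop}]
Along a trivial path $\dot\varphi_{s} = \cL_{V_{s}}\varphi_{s} \in G_{s}
\subseteq \cE$, so the class is constant.

Conversely, suppose that the class is constant. Then $\dot\varphi_{s} \in \cE$.
Differentiating $d\Theta(\varphi_{s}) = 0$ and applying proposition
\ref{linearprop}(3) to $\varphi_{s}$ gives $\dot\varphi_{s} \in G_{s}$.

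Let $\fD_{s}' \subseteq \fD_{s}$ consist of the fields orthogonal to $\fP_{s}$
in $L^{2}(K,g_{s})$. By lemma \ref{parallellem}, a limit as in lemma
\ref{compactlem} of elements of $\fD_{s_{n}}'$ lies in $\fD_{s}'$. We claim that
\begin{equation}
\label{poincareeq}
\norm{V}_{L^{2}(K)} \leq C\norm{\nabla V}
\quad \text{for all } s \in [0,1] \text{ and } V \in \fD_{s}' .
\end{equation}
Otherwise there are $V_{n} \in \fD_{s_{n}}'$ with
$\norm{V_{n}}_{L^{2}(K)} = 1$ and $\norm{\nabla V_{n}} \to 0$. A subsequence
converges to a non-zero element of $\fD_{s}' \cap \fP_{s}$, which is absurd.

By \eqref{korneq} and \eqref{poincareeq}, $V \mapsto \cL_{V}\varphi_{s}$ is an
isomorphism $\fD_{s}' \to G_{s}$, and its inverse is bounded uniformly in $s$.
Let $V_{s} \in \fD_{s}'$ solve $\cL_{V_{s}}\varphi_{s} = \dot\varphi_{s}$. If
$s_{n} \to s$, then every subsequence of $V_{s_{n}}$ has a further subsequence
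that converges in $L^{2}_{loc}$ to a solution in $\fD_{s}'$. The limit must be
$V_{s}$, so $V_{s}$ is continuous in $s$ in $L^{2}_{loc}$. The equation
$\cL_{V_{s}}g_{s} = \dot g_{s}$ expresses $\nabla^{*}\nabla V_{s}$ in terms of
$\nabla\dot g_{s}$. So elliptic regularity gives continuity in
$C^{\infty}_{loc}$.

It remains to see that $-V_{s}$ has a flow. Let $x(s)$ be a trajectory. The
function $\ell(s) = d_{g_{s}}(o,x(s))$ is locally Lipschitz. At a time when it
is differentiable and positive, let $c$ be a minimising unit speed geodesic from
$o$ to $x(s)$. The first variation formula gives
\[ \dot\ell = \tfrac12\int_{c}\dot g_{s}(c',c') -
\langle V_{s},c' \rangle|_{x(s)} = -\langle V_{s},c' \rangle|_{o} , \]
since $\frac12\dot g_{s}(c',c')$ is the derivative of
$\langle V_{s},c' \rangle$ along $c$. Thus $\dot\ell$ is bounded, and no
trajectory escapes to infinity in either direction of time. The flow $\Phi_{s}$
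therefore consists of diffeomorphisms, and
$\frac{d}{ds}\Phi_{s}^{*}\varphi_{s} =
\Phi_{s}^{*}(\dot\varphi_{s} - \cL_{V_{s}}\varphi_{s}) = 0$.
\end{proof}

\subsection{Constructing the moduli space}

\begin{proof}[Proof of theorem \ref{mainthm}]
The map $\pi$ is continuous on $\cX$, and descends to $\cM$ by proposition
\ref{moserprop}. In the chart at $(p_{0},\varphi)$ it is given by
\[ (p,\chi,\gamma) \mapsto (p, [\varphi - \varphi_{p_{0}}] + [\chi]) . \]
So it is open. Two points of the chart with the same period differ only in
$\gamma$. The segment between them in $U$ lifts to a smooth path with constant
period, by proposition \ref{regprop}. By proposition \ref{moserprop} we
conclude:
\begin{equation}
\label{torellieq}
\text{two points of one chart are equivalent if and only if they have the same
period.}
\end{equation}

Next we check that the quotient map $q : \cX \to \cM$ is open. Let
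$O \subseteq \cX$ be open, and let $y$ be equivalent to $x \in O$. Divide a
chain of trivial paths from $x$ to $y$ into finitely many arcs, each contained
in a chart. If $O'$ is open in a chart $\cU$, then so is
$\cU \cap \pi^{-1}(\pi(O'))$. By \eqref{torellieq} each of its points is
equivalent to a point of $O'$. Applying this to one arc after another shows that
$y$ is an interior point of $q^{-1}(q(O))$.

Hence $q(\cU)$ is open. By \eqref{torellieq}, $\pi$ maps it bijectively onto the
open set $\pi(\cU)$. The inverse is induced by the smooth map
\eqref{sectioneq}, so it is continuous, and \eqref{sectioneq} is the required
section.
\end{proof}

\subsection{Properties of the moduli space}

\begin{lem}
\label{normlem}
The Hodge norm of a class $c \in \hred(M)$ is constant along a trivial path.
\end{lem}

\begin{proof}
Let $h(s)$ be the square of the Hodge norm for $g_{s}$. It is Lipschitz in $s$.
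Let $\chi$ be the $g_{s}$-harmonic representative of $c$. Then
$h(t) \leq \norm{\chi}^{2}_{L^{2}(g_{t})}$, with equality at $t = s$. The
derivative of the right-hand side at $t = s$ is
$\int \langle T, \cL_{V_{s}}g_{s} \rangle$, where $T$ is a multiple of the
stress-energy tensor of $\chi$. This tensor is quadratic in $\chi$, and is
divergence-free because $\chi$ is closed and coclosed. It is in $L^{2}$ because
$\chi \in L^{2} \cap L^{\infty}$. So $\int \langle T, \cL_{V}g_{s} \rangle$
vanishes for compactly supported $V$, and by continuity for all
$V \in \fD_{s}$. Hence $h' = 0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of theorem \ref{fibrethm}]
The statement about the radius follows from proposition \ref{existprop} and the
proof of theorem \ref{mainthm}. For $\varphi \in \cX_{p}$ with
$\kappa(g_{\varphi}) \leq \Lambda$, the same proposition gives two more facts,
with constants depending only on $\Lambda$:
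\begin{enumerate}
\item the chart at $\varphi$ contains every $\varphi' \in \cX_{p}$ with
$\norm{\varphi' - \varphi}_{10} < \delta'$;
\item each class $c$ of Hodge norm $\norm{c} < \delta$ determines a structure
$\sigma_{\varphi}(c) \in \cX_{p}$ with period $\pi(\varphi) + c$ and
$\norm{\sigma_{\varphi}(c) - \varphi}_{10} \leq C\norm{c}$.
\end{enumerate}

Suppose that $\varphi$ and $\varphi'$ cannot be separated in $\cM_{p}$. Since
$q$ is open, there are $\varphi_{n} \to \varphi$ and
$\varphi_{n}' \to \varphi'$ in $\cX_{p}$ with $\varphi_{n}$ equivalent to
$\varphi_{n}'$. Then $\pi(\varphi) = \pi(\varphi')$, and
$c_{n} = \pi(\varphi) - \pi(\varphi_{n})$ tends to $0$.

Let $\varphi_{n,s}$ be a chain of trivial paths from $\varphi_{n}$ to
$\varphi_{n}'$. Its members are isometric to $\varphi_{n}$, so by lemma
\ref{changelem} their values of $\kappa$ are bounded independently of $n$ and
$s$. By lemma \ref{normlem}, the Hodge norm of $c_{n}$ for $\varphi_{n,s}$ does
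not depend on $s$, and it tends to $0$. For large $n$ we may therefore define
$\sigma_{n,s} = \sigma_{\varphi_{n,s}}(c_{n})$ for all $s$.

By (1), (2) and lemma \ref{changelem}, if $n$ is large then $\sigma_{n,t}$ lies
in the chart at $\varphi_{n,s}$ for all $t$ close to $s$. All these structures
have period $\pi(\varphi)$. So by \eqref{torellieq} the equivalence class of
$\sigma_{n,s}$ is locally constant in $s$, and hence constant. For the same
reasons $\sigma_{n,0}$ is equivalent to $\varphi$, and $\sigma_{n,1}$ to
$\varphi'$, when $n$ is large. Thus $\varphi$ and $\varphi'$ are equivalent.
\end{proof}

\begin{proof}[Proof of theorem \ref{l4thm}]
Let $\chi \in \cH_{4}$. The ball in \eqref{localeq} has volume at most $1$, so
\[ r^{4j}|\nabla^{j}\chi|^{4}(x) \leq C_{j}\int_{B(x,r(x)/2)}|\chi|^{4} . \]
Hence $\cH_{4}$ embeds continuously in $\cB$, and $\chi$ tends to zero at
infinity. If $y \in B(x,r(x)/2)$, then $x$ lies in the ball $B(y,r(y))$, which
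has volume $1$. Integrating in $x$ therefore gives
$\norm{r^{j}\nabla^{j}\chi}_{L^{4}} \leq C_{j}\norm{\chi}_{L^{4}}$. So the
tensor product $\cH_{4} \times \cH_{4} \to \cS$ is continuous.

By lemma \ref{diraclem}, $\eth s(\chi) = 0$, so $|s(\chi)|^{2}$ is subharmonic.
It tends to zero at infinity, so it vanishes. Thus $J\chi = -\chi$. For small
$\chi$, the closed forms $\varphi_{\chi} = \varphi + \chi$ and
$\psi_{\chi} = \psi - *\chi$ then satisfy
\[ \Theta(\varphi_{\chi}) - \psi_{\chi} =
\int_{0}^{1}(1-t)\,D^{2}\Theta_{\varphi + t\chi}(\chi,\chi)\,dt . \]
The right-hand side is a smooth function of $\chi$ with values in $\cS$, of size
$O(\norm{\chi}_{L^{4}}^{2})$. So we have a family of models, with $\cP$ a ball
in $\cH_{4}$. Let $w(\chi)$ be the solution given by propositions
\ref{existprop} and \ref{regprop} at the point $(\chi,0,0) \in U$. It is exact
because it lies in $\cE$, and the estimate is \eqref{wboundeq}.
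\end{proof}

Finally we explain how the cylindrical case fits in.

\begin{ex}
Let $(M,\varphi)$ be EAC with cross-section $X$. Then $\hred(M)$ maps
isomorphically to the image $H^{3}_{0}(M)$ of $H^{3}_{cpt}(M) \to H^{3}(M)$
\cite[Theorem 5.10]{nordstrom}. In the pre-moduli space of Calabi--Yau
structures on $X$, consider the pairs $p = (\Omega,\omega)$ near the limit
$p_{0}$ of $\varphi$ for which $[\Omega]$ and $[\omega^{2}]$ extend to $M$. They
form a manifold $\cP$ \cite[Proposition 6.2]{nordstrom}.

The cylindrical forms $\Omega + dt \wedge \omega$ and
$\frac12\omega^{2} - dt \wedge \hat\Omega$ are closed. By the cohomological
conditions, their differences from the values at $p_{0}$ extend from the end to
closed forms on $M$. The extensions can be chosen to depend smoothly on $p$ and
to vanish at $p_{0}$. Adding them to $\varphi$ and $\Theta(\varphi)$ gives a
family of models, with exponentially decaying error.

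By theorem \ref{mainthm}, $\cM$ is a manifold of dimension
$\dim\cP + \dim H^{3}_{0}(M)$. This equals
$b^{4}(M) + \frac12 b^{3}(X) - b^{1}(M) - 1$ by the count in
\cite[\S 6.8]{nordstrom}. The map $(p,\varphi') \mapsto ([\varphi'],[\omega])$
to $H^{3}(M) \times H^{2}(X)$ is an immersion. Indeed, $([\Omega],[\omega])$
immerses $\cP$ by \cite[Theorem 3.3]{nordstrom}, and $\hred(M)$ injects into
$H^{3}(M)$.

These are the conclusions of \cite[Theorem 3.2 and Proposition 3.5]{nordstrom},
with square-integrability in place of exponential decay. Nordstr\"om's
pre-moduli space lies in $\cX$, and $\pi$ restricts to a local diffeomorphism on
it by \cite[\S 6.8]{nordstrom}. So the two moduli spaces agree near $\varphi$.
\end{ex}

\section{Necessity of a curvature bound}
\label{countersec}

We use the Gibbons--Hawking ansatz with infinitely many centres, as in Anderson,
Kronheimer and LeBrun \cite{akl}. Given numbers $0 < \epsilon_{n} \leq 1$ for
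$n \geq 1$, put $x_{n}^{\pm} = (4^{n} \pm \epsilon_{n},0,0) \in \bbr^{3}$ and
\[ h(x) = 1 + \sum_{n,\pm}\frac{1}{2|x - x_{n}^{\pm}|} . \]
Over the complement of the centres there is a circle bundle with a connection
$\theta$, of period $2\pi$, such that $d\theta = *dh$. The metric
$h|dx|^{2} + h^{-1}\theta^{2}$ is hyperk\"ahler. It extends smoothly to the
manifold $Y^{4}$ obtained by adding one point over each centre. The projection
$Y \to \bbr^{3}$ is proper and does not increase distances, so $Y$ is complete.
Let $\varphi$ be the product torsion-free \gstr{} on $M = T^{3} \times Y$, where
$T^{3} = \bbr^{3}/\mathbb{Z}^{3}$ has coordinates $t^{1},t^{2},t^{3}$.

Over the segment $[x_{n}^{-},x_{n}^{+}]$ lies a sphere $S_{n}$ of area
$4\pi\epsilon_{n}$ and self-intersection $-2$. It is calibrated by the first
K\"ahler form. Let $A_{n}$ be the product of $S_{n}$ with a $t^{1}$-circle.
Suitably oriented, $A_{n}$ is calibrated by $\varphi$, so
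\[ \int_{A_{n}}\varphi = \vol(A_{n}) = 4\pi\epsilon_{n} . \]

\begin{proof}[Proof of theorem \ref{counterthm}]
Let $\epsilon_{n} \to 0$. In the coordinate
$y = \epsilon_{n}^{-1}(x - (4^{n},0,0))$, the function $\epsilon_{n}h$ is the
sum of the potential of the two centres $(\pm1,0,0)$ and a harmonic function
that tends to zero on compact sets. So the metric of $Y$ near $S_{n}$,
multiplied by $\epsilon_{n}^{-1}$, converges smoothly on compact sets to the
Eguchi--Hanson metric.

Fix a Thom form for the exceptional sphere of the Eguchi--Hanson space. For
large $n$, transplant it to a closed compactly supported $2$-form $\tau_{n}$ on
$Y$, with $\int_{S_{n}}\tau_{n} = -2$. The $L^{2}$-norm of $2$-forms is scale
invariant in dimension $4$, so $\norm{\tau_{n}}$ is bounded. Let
$\beta_{n} = \pm 2\pi\epsilon_{n}\,dt^{1} \wedge \tau_{n}$, with the sign chosen
so that $\int_{A_{n}}\beta_{n} = -\vol(A_{n})$. Then the classes
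$c_{n} = [\beta_{n}]$ tend to $0$ in $\hred(M)$.

If $[\varphi' - \varphi] = c_{n}$, then $\varphi' - \varphi - \beta_{n}$ is a
smooth element of $\cE$, and so is exact. Thus
$\int_{A_{n}}(\varphi' - \varphi) = -\vol(A_{n})$, which forces
$|\varphi' - \varphi| \geq 1$ somewhere on $A_{n}$.
\end{proof}

\begin{rmk}
If instead $\epsilon_{n} = 1$ for all $n$, then every pointed limit of $Y$ at
infinity is flat $\bbr^{3} \times S^{1}$ or the two-centre Taub--NUT space. So
$M$ has bounded geometry and theorem \ref{fibrethm} applies. Integration over
the cycles $A_{n}$ shows that the forms $dt^{1} \wedge \tau_{n}$, with
$\tau_{n}$ a Thom form of $S_{n}$, are linearly independent in $\hred(M)$. The
moduli space is then an infinite-dimensional Hilbert manifold.
\end{rmk}

\end{document}
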